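\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A Sharp Threshold for the Logarithmic Diameter of\\
Threshold Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Threshold Geometric Inhomogeneous Random Graphs with power-law exponent $\tau$ are known to have diameter $\Theta(\log n)$ if $\tau<3$, or if $\tau=3$ and the density $\lambda$ is a large enough constant. We find out how large it has to be, in every dimension $d\ge2$. For Pareto weights with $\tau=3$, the diameter is $\Theta(\log n)$ at \emph{every} density above the percolation threshold $\Lambda$. For weights with tail $\sim\kappa x^{-2}$, the diameter of the supercritical graph is logarithmic if $\lambda\kappa>\Lambda$ and polynomial if $\lambda\kappa<\Lambda$. For $\tau>3$ it is $\Theta(n^{1/d})$ throughout the supercritical phase. At small densities it is $\Theta(\log n)$ for all $\tau\ge3$.

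The upper bounds replace occupied boxes by backbones, which are built at every scale by dynamic renormalization. The polynomial lower bound rests on a sharpness theorem for the scale-invariant limit of the model.
\end{abstract}

\section{Introduction.}

By the diameter of a graph we mean the largest distance between two vertices of the same component. It governs the number of rounds needed for many distributed tasks~\cite{Peleg}, so it is among the first things one wants to know about a network model. Geometric Inhomogeneous Random Graphs (GIRG)~\cite{BKL} combine power-law degrees with an underlying geometry. Their diameter is logarithmic when the degree exponent $\tau$ lies in $(2,3)$. This paper is about $\tau\ge3$, where the answer depends on the density of the vertices.

We use the model of Benjert, Lakis, Lengler and Ravi~\cite{BLLR}. Distances $|\cdot|$ are in the maximum norm. All parameters are fixed while $n\to\infty$, and \emph{whp} means with probability $1-o(1)$.

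\begin{definition}
Let $\tau>2$ and $\lambda>0$, and let $X\ge1$ be a continuous random variable with $\Pb[X\ge x]=\Theta(x^{1-\tau})$. The vertices of a \emph{Threshold GIRG (T-GIRG)} form a Poisson process of intensity $\lambda$ on the $d$-dimensional torus of side length $N=n^{1/d}$. They carry independent weights $w_u$ distributed as $X$, and $u,v$ are adjacent if and only if $|u-v|^d\le w_uw_v$. The weights are \emph{Pareto} if $\Pb[X\ge x]=x^{1-\tau}$ for $x\ge1$.
\end{definition}

\begin{definition}
The \emph{percolation threshold} $\lambda_c$ is the infimum of all $\lambda$ for which the same model on $\R^d$ has an infinite component with positive probability. We write $\Lambda=\Lambda(d)$ for the percolation threshold of Pareto weights with $\tau=3$. For general weights with $\tau=3$, let $\kappa_-$ and $\kappa_+$ be the lower and upper limit of $x^2\,\Pb[X\ge x]$ as $x\to\infty$.
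\end{definition}

\begin{remark}\label{rem:window}
For $d\ge2$, the threshold $\lambda_c$ is at most that of the random geometric graph of radius $1$, whatever the weights. On the other hand $\kappa_+$ can be arbitrarily small, and $\Lambda>0$ by Section~\ref{sec:small}. So the interval $(\lambda_c,\Lambda/\kappa_+)$ is non-empty for many weight laws.
\end{remark}

\textbf{Previous works.} Bringmann, Keusch and Lengler~\cite{BKL2} gave a polylogarithmic bound on the diameter for $2<\tau<3$. M\"uller and Staps~\cite{MS} obtained $O(\log n)$ for hyperbolic random graphs, which correspond to $d=1$. The main theorem of~\cite{BLLR} covers all dimensions. It states that whp the diameter of T-GIRG is $\Omega(\log n)$ for every $\tau>2$, and that it is $O(\log n)$ if $\tau<3$, or if $\tau=3$ and $\lambda$ is sufficiently large. The large density is used to make almost every box of a hierarchical tessellation contain a vertex. For $\tau>3$, linear lower bounds on distances in infinite volume are known~\cite{DW,Lue}, following Berger~\cite{Berger}. Matching upper bounds in the style of~\cite{AP} are observed in~\cite{Lue} for large densities, and are conjectured there for all $\lambda>\lambda_c$. Annulus crossings in this class of models are studied in~\cite{JJL}, and a related scale-invariant Boolean model in~\cite{Hirsch}.

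Several of our tools are borrowed. The hierarchy of boxes and its Peierls argument come from~\cite{MS,BLLR}, and the use of the cycle space from~\cite{Timar,BLLR}. Section~\ref{sec:backbone} adapts the method of Grimmett and Marstrand~\cite{GM}, with heavy vertices as seeds, as Dembin and Tassion~\cite{DT} did for the Boolean model. Section~\ref{sec:poly} uses the counting argument of Burton and Keane~\cite{BuKe} and the functional $\varphi(S)$ of Duminil-Copin and Tassion~\cite{DCT} (see~\cite{Ziesche} for the continuum).

\textbf{Organization.} Section~\ref{sec:backbone} constructs the backbones. The upper bounds are in Sections~\ref{sec:log}--\ref{sec:small} and the lower bounds in Sections~\ref{sec:linear} and~\ref{sec:poly}. Together they give the following theorem.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The following statements about the diameter of T-GIRG hold whp.
\begin{enumerate}
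\item If $\tau=3$ and $\lambda\kappa_->\Lambda$, it is $\Theta(\log n)$. In particular, for Pareto weights with $\tau=3$ it is $\Theta(\log n)$ for every $\lambda>\lambda_c$.
\item If $\tau=3$, $\lambda\kappa_+<\Lambda$ and $\lambda>\lambda_c$, it is $n^{\Theta(1)}$.
\item If $\tau>3$ and $\lambda>\lambda_c$, it is $\Theta(n^{1/d})$.
\item If $\tau\ge3$ and $\lambda$ is a sufficiently small constant, it is $\Theta(\log n)$. This also holds for $d=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Propositions~\ref{prop:log},~\ref{prop:upper} and~\ref{prop:small}. The lower bounds in items 2 and 3 are Propositions~\ref{prop:poly} and~\ref{prop:linear}. The bound $\Omega(\log n)$ is the one from~\cite{BLLR} quoted above.
\end{proof}

Item 2 shows that the constant $\Lambda$ in item 1 is optimal. For the weight laws of Remark~\ref{rem:window}, the diameter is logarithmic, then polynomial, and then logarithmic again as $\lambda$ grows. The theorem does not cover the critical densities, or subcritical densities that are not small.

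\section{Backbones: $\tau\ge3$ and any supercritical $\lambda$.}\label{sec:backbone}

We replace each weight $w$ by the \emph{height} $r=w^{2/d}$. A \emph{point} is a pair $(x,r)$ of a position and a positive height. Two points are adjacent if
\[
|x-x'|\le\sqrt{rr'}.
\]
Raising a height can only add edges. The word \emph{vertex} is reserved for points of the Poisson process. We write $\Nb(C)$ for the set of points equal or adjacent to a point of $C$. Distances $|\cdot|$ between points refer to their positions, $B(x,\rho)$ is a ball of positions, and $B(\rho)=B(0,\rho)$. The \emph{span} of a set of points is the diameter of its set of positions. The set is \emph{$\rho$-dense} in a region if it comes within distance $\rho$ of every position in the region.

For a measure $\nu$ on heights, $\omega_\nu$ is the Poisson process of intensity $dx\otimes\nu$, viewed as a graph. We say that $\nu$ \emph{percolates} if $\omega_\nu$ on $\R^d$ has an infinite component with positive probability, and hence almost surely by ergodicity. We say that $\nu$ \emph{has tail $s$} if it lives on $[1,\infty)$ and $\nu[r,\infty)=\Theta(r^{-s})$. The height measure of T-GIRG has tail $s=d(\tau-1)/2$, so $\tau=3$ means $s=d$.

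Let $\Pi_\lambda$ be the process with $\nu[r,\infty)=\lambda r^{-d}$ for all $r>0$, and $\Pi_\lambda I$ its restriction to heights in $I$. The law of $\Pi_\lambda$ is invariant under $(x,r)\mapsto(tx,tr)$, and $\Pi_\lambda[1,\infty)$ is the Pareto model with $\tau=3$. So for every $t>0$ the percolation threshold of $\Pi_\lambda[t,\infty)$ is $\Lambda$.

We use the Mecke equation and the FKG inequality~\cite{LP}. We also use the BK inequality~\cite{vdB}: increasing events have disjoint finite witnesses with probability at most the product of their probabilities. Four more standard facts will be needed.
\begin{description}
\item[(F1)] Points of height at least $t$ in a cube of side $t$ form a clique. So an induced path with heights at least $t$ in a cube of side $\ell\ge t$ has $O((\ell/t)^d)$ vertices.
\item[(F2)] Let $C$ be the union of the components of some given points. Conditionally on $C$, the vertices outside $\Nb(C)$ form a Poisson process of the original intensity.
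\item[(F3)] For $d\ge2$ there is $\eta_1>0$ such that bond percolation on $\Z^d$ with parameter $1-\eta_1$ is supercritical and has the following property. In a box of side $m$, with probability $1-m^{O(1)}e^{-\Omega(\rho)}$, some cluster meets every sub-box of side $\rho$ (see~\cite[Section 7.4]{Grimmett}).
\item[(F4)] Let $\nu[r,\infty)=O(r^{-d})$ and $h\le H$. The expected number of vertices higher than $H$ that are adjacent to some point of $B(Ah)\times(0,h]$ is
$\int_{r>H}(2Ah+2\sqrt{rh})^d\,\nu(dr)=O_A((h/H)^{d/2})$.
\end{description}

\subsection*{Spreading from a seed.}
Our aim is a connected set that comes close to every position of a large cube. We grow it in steps. Each step has to overcome what earlier steps have revealed, and a few extra vertices suffice for this.

\begin{lemma}\label{lem:glue}
Let $\omega$ and $\xi$ be independent Poisson processes of points with finite intensities $\mm$ and $\eps\mm$, where $\eps\le1$. Let $C$ and $T$ be sets of points. If $\omega$ connects $C$ to a vertex in $T$ with probability at least $1-\eta$, then $(\omega\setminus\Nb(C))\cup\xi$ does so with probability at least $1-\eta^{\eps}$.
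\end{lemma}
\begin{proof}
Let $U$ be the set of points of $\Nb(C)$ that lie in $T$ or are connected to a vertex in $T$ through $\omega\setminus\Nb(C)$. By considering the last vertex in $\Nb(C)$ on a path, we see that $\omega$ connects $C$ to $T$ exactly if it has a vertex in $U$. Hence $\E e^{-\mm(U)}\le\eta$. By Jensen's inequality, $\xi$ misses $U$ with probability $\E e^{-\eps\mm(U)}\le\eta^\eps$.
\end{proof}

\begin{definition}\label{def:spread}
A finite measure $\nu$ is \emph{$\eta$-spreading} if there are $M\le L$ such that, with probability at least $1-\eta$, the vertices of $\omega_\nu$ in $B(3L)\times(0,L]$ connect the point $(0,M)$ to a vertex in
\[
T=\{(x,r): L\le|x|\le2L,\ r\ge M\}.
\]
A \emph{crossing} is a path of span at least $L/3$ whose positions satisfy $1.2L\le|x|\le1.8L$.
\end{definition}

Any path with heights at most $L/10$ from the origin to the outside of $B(2L)$ contains a crossing.

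\begin{lemma}\label{lem:spread}
If $\nu$ has tail $s\ge d$ and percolates, then $(1+\eps)\nu$ is $\eta$-spreading for all $\eps,\eta>0$.
\end{lemma}
\begin{proof}
The point $(0,M)$ is adjacent to all vertices in $B(\sqrt M)$. So the probability $\eta(M)$ that its component is finite tends to $0$ as $M\to\infty$. Let $L\ge10M$. Let $E$ be the event that no vertex higher than $L/10$ is adjacent to a point of $B(3L)\times(0,L/10]$. By (F4), $\Pb[E]\ge c_0>0$ uniformly in $L$.

Let $F$ be the event that the vertices in $B(3L)\times[1,L/10]$ connect $(0,M)$ to a crossing. If $E$ holds and $F$ fails, the component of $(0,M)$ is finite. The two events are independent, so $F$ fails with probability at most $\eta(M)/c_0$. Fix $M$ such that this is at most $\eta/2$.

If the crossing has a vertex of height at least $M$, we have reached $T$. Otherwise it contains $\Omega(L/M)$ vertices at mutual distance more than $2$. Fix $M'$ with $\nu[M,M']>0$. A vertex of an independent $\omega_{\eps\nu}$ with height in $[M,M']$, within distance $1$ of one of them, is adjacent to it and lies in $T$. For large $L$, such a vertex exists with probability at least $1-\eta/2$.
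\end{proof}

\begin{lemma}\label{lem:dominate}
For $d\ge2$ and $\eps\in(0,1)$ there is $\eta=\eta(d,\eps)>0$ with the following property. Let $\nu$ be $\eta$-spreading with parameters $M,L$. Let $Z$ be a box in $L\Z^d$ and $Z_0\subseteq Z$. Let $u$ be a point that is adjacent to all possible vertices adjacent to some $(z,M)$ with $z\in Z_0$. Consider the component of $u$ among the vertices of $\omega_{(1+\eps)\nu}$ that have height at most $L$ and lie within distance $5L$ of $Z$. Then the sites of $Z$ that lie in $Z_0$ or within distance $2L$ of this component stochastically dominate the sites connected to $Z_0$ by bond percolation on $Z$ with parameter $1-\eta_1$.

In particular, the restriction of $(1+\eps)\nu$ to heights at most $L$ percolates.
\end{lemma}
\begin{proof}
Cover $T$ by the $d2^d$ sets
\[
T_{i,\sigma}=\{(x,r)\in T:\ |x_i|=|x|,\ \sigma_jx_j\ge0\text{ for all }j\},\qquad\sigma\in\{\pm1\}^d.
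\]
By symmetry and FKG, each is reached from $(0,M)$ with probability at least $1-\eta^{1/(d2^d)}$. Put $\eps'=\eps/(d12^d)$. The process $\omega_{(1+\eps)\nu}$ contains independent processes $\omega=\omega_\nu$ and $\xi_e$, one for each edge $e$ of $Z$, where $\xi_e$ has intensity $\eps'\nu$ within distance $5L$ of $e$.

We maintain the component $C$ of $u$ in the union of $\omega$ and the $\xi_e$ used so far. We also maintain a set of \emph{reached} sites, initially $Z_0$. Each reached site $z$ has a \emph{seed} $(x,M)$ with $|x-z|\le2L$, all of whose neighbours lie in $\Nb(C)$.

In each step, take an unused edge $e$ from a reached site $z$ to an unreached site $z'=z\pm Le_i$, and add $\xi_e$. Let $(x,M)$ be the seed of $z$ and let $\sigma_j$ be the sign of $z'_j-x_j$. The step succeeds if the new component has a vertex in $x+T_{i,\sigma}$. In coordinate $i$ we then start at most $3L$ from $z'$ and move towards it by an amount in $[L,2L]$. In every other coordinate we start at most $2L$ from $z'$ and move towards it by at most $2L$. So the vertex lies in $B(z',2L)$ and provides a seed for $z'$.

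By (F2) and Lemma~\ref{lem:glue}, each step succeeds with conditional probability at least $1-\eta^{\eps'/(d2^d)}$. This is at least $1-\eta_1$ for small $\eta$, which gives the domination. For the last statement take $u=(0,M)$ and $Z_0=\{0\}$, and let $Z$ grow.
\end{proof}

\subsection*{Backbones and the paths they absorb.}

\begin{proposition}\label{prop:backbone}
Let $d\ge2$. Let $\nu$ have tail $s\ge d$, and suppose that $\theta\nu$ percolates for some $\theta<1$. For every $0<a\le1/(4s)$ there is $c>0$ such that, for large $R$, with probability at least $1-e^{-R^c}$ the vertices of $\omega_\nu$ in $B(R)\times[1,R]$ contain a connected set that is $R^a$-dense in $B(R)$.
\end{proposition}
\begin{proof}
Choose $\eps$ with $(1+\eps)^2\theta\le1$. By Lemma~\ref{lem:spread}, Lemma~\ref{lem:dominate} applies to $(1+\eps)\theta\nu$ with some constants $M,L$. Put $\rho=R^a/4$. The expected number of vertices in $B(R/2)\times[4\rho^2,R]$ is $\Omega(R^{d-1/2})$, so we may assume that there is one. Call it $u$. It is independent of the vertices of height at most $L$.

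Let $Z=L\Z^d\cap B(R-5L)$, and let $Z_0$ consist of the sites within distance $\rho$ of $u$. For $r\ge1$ we have $\rho+\sqrt{Mr}\le\sqrt{4\rho^2r}$, so $u$ satisfies the hypothesis of Lemma~\ref{lem:dominate}. By (F3), with the required probability some percolation cluster meets every cube of side $\rho$ in $Z$, and hence meets $Z_0$. The component of $u$ is then $(2\rho+O(L))$-dense.
\end{proof}

We call such a set a \emph{backbone}. To show that long paths cannot avoid it, we split the vertices by independent coin flips into $\omega_1$ and $\omega_2$, of intensities $(1-\eps)\nu$ and $\eps\nu$, and build the backbone from $\omega_1$ alone.

\begin{lemma}\label{lem:absorb}
Let $\nu$ have tail $s$, let $\K$ be a set of vertices determined by $\omega_1$, and let $Q^+$ be a ball of radius $3\ell$. For large $\ell$ the following holds with probability at least $1-e^{-\ell^{1/3}}$. If $\K$ is $\ell^{1/(8s+8)}$-dense in $Q^+$, then every path in $Q^+\times[1,\ell]$ of span at least $\ell$ is connected within $Q^+\times[1,\ell]$ to a vertex of $\Nb(\K)$.
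\end{lemma}
\begin{proof}
Put $\rho=\ell^{1/(8s+8)}$ and work inside $Q^+\times[1,\ell]$. Reveal all vertices except those of $\omega_2\cap\Nb(\K)$, and suppose that $\K$ is $\rho$-dense. Then all points of height at least $\rho^2$ lie in $\Nb(\K)$.

A component of the full graph that misses $\Nb(\K)$ is a component $C$ of the revealed graph without unrevealed neighbours, and its heights are below $\rho^2$. If its span is at least $\ell$, it has $\Omega(\ell/\rho^2)$ vertices at mutual distance more than $2$. Every point within distance $1$ of one of them and with height in $[\rho^2,\ell]$ lies in $\Nb(C)\cap\Nb(\K)$. So $C$ has no unrevealed neighbour with probability at most $\exp(-\Omega(\ell\rho^{-2-2s}))=\exp(-\Omega(\ell^{3/4}))$. The expected number of components is $O(\ell^d)$, and a union bound finishes the proof.
\end{proof}

\section{Upper bound: $\tau=3$ and $\lambda\kappa_->\Lambda$.}\label{sec:log}

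We tessellate the torus at all dyadic scales. Near the threshold we cannot expect a box to contain a vertex as high as the box is wide. It does, however, contain a backbone of much lower vertices, and by scale invariance this is equally likely at all scales. We first record how to walk around the boxes where this fails.

\subsection*{Rerouting around inactive boxes.}
Let $H$ be a graph of maximum degree $\Delta$ whose cycle space is generated by cycles of length at most $4$. We call its vertices \emph{boxes}, and each box is \emph{active} or \emph{inactive}. For a path $\gamma$ in $H$, let $W(\gamma)$ consist of $\gamma$ and all boxes reachable from $\gamma$ by jumps of $H$-length at most $2$ that land on inactive boxes.

\begin{lemma}\label{lem:reroute}
Let $H^*$ be a graph with a map $\pi$ to the boxes that sends adjacent vertices to equal or adjacent boxes. Suppose that every active box has exactly one preimage, that preimages of adjacent active boxes are adjacent, and that every inactive box has $O(1)$ preimages. If $a,b$ are connected in $H^*$ and $\gamma$ is a path from $\pi(a)$ to $\pi(b)$, then $\dist_{H^*}(a,b)=O(|W(\gamma)|)$.
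\end{lemma}
\begin{proof}
Let $a\ne b$, let $\Gamma$ be an $a$--$b$ path, and let $I$ be the set of inactive boxes in $W=W(\gamma)$. We add edge sets modulo $2$. Write $\pi(\Gamma)+\gamma$ as a sum of cycles of length at most $4$. Let $\sigma$ be the sum of $\gamma$ and those of the cycles that meet $I$. All inactive boxes on such a cycle lie in $I$. So $\sigma$ stays within distance $2$ of $W$ and has no edge at an inactive box outside $I$. Since the other cycles miss $I$, it agrees with $\pi(\Gamma)$ on all edges at $I$.

Let $\sigma^*$ consist of the edges of $\Gamma$ that touch $\pi^{-1}(I)$ and the lifts of the edges of $\sigma$ between active boxes. On $\pi^{-1}(I)$, the degrees in $\sigma^*$ are those in $\Gamma$. Over an active box, the degree has the same parity as in $\sigma$, and hence as in $\gamma$. All other degrees are zero. So $a$ and $b$ are the only vertices of odd degree, and $\sigma^*$ contains an $a$--$b$ path. It has $O(|W|)$ vertices.
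\end{proof}

\begin{lemma}\label{lem:peierls}
Suppose that $H$ has $O(n)$ boxes and that, apart from $O(1)$ exceptional boxes, any $m$ boxes are all inactive with probability at most $q^m$. If $q$ is small enough in terms of $\Delta$, then whp $|W(\gamma)|=O(|\gamma|+\log n)$ for all $\gamma$.
\end{lemma}
\begin{proof}
At most $O(n)(e\Delta^2)^m$ sets of $m$ boxes are connected in the square of $H$~\cite{Bollobas}. Each is at least half inactive with probability at most $2^mq^{m/2-O(1)}$. So whp none of them with $m\ge C\log n$ is. But $W(\gamma)$ is such a connected set, and $W(\gamma)\setminus\gamma$ is inactive.
\end{proof}

\subsection*{Active boxes.}
We compare the heights with Pareto heights as follows. Generate the height of a vertex from a uniform label $U\in(0,\lambda)$ as $\sup\{r:\nu[r,\infty)\ge U\}$. For a constant $\mu$, call $(\mu/U)^{1/d}$ its \emph{reference height}. For large $t_0$, the reference heights that are at least $t_0$ form the process $\Pi_\mu[t_0,\infty)$. Moreover, for large $t_0$:
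\begin{align}
&\text{if $\mu<\lambda\kappa_-$, a reference height that is at least $t_0$ is at most the true height;}\label{eq:lower}\\
&\text{if $\mu>\lambda\kappa_+$, the true height is at most the maximum of $t_0$ and the reference height.}\label{eq:raise}
\end{align}

In this section fix $\mu<\lambda\kappa_-$ and $\eps>0$ with $(1-\eps)\mu>\Lambda$. Let $R$ be a large constant and $a=1/(16d+16)$. For $0\le j\le J$, the boxes of \emph{level} $j$ are the dyadic cubes of side $\ell_j=2^{j-J}N$, where $J$ is chosen such that $Rt_0\le\ell_0<2Rt_0$. Put
\[
t_j=\ell_j/R,\qquad h_j=\ell_j/\sqrt R.
\]
In $H$, every box is joined to its parent and to the boxes of its level that it touches. Touching boxes have equal or touching parents. So each edge within a level lies on a cycle of length $3$ or $4$ through the level above. These cycles generate the fundamental cycles of the parent tree, and hence the cycle space.

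\begin{definition}
Let $Q$ be a box of level $j$ with $\ell_j\le N/12$, and let $Q^+$ be the concentric ball of radius $3\ell_j$. We call $Q$ \emph{active} if the following hold.
\begin{description}
\item[(A1)] The vertices of $\omega_1$ in $Q^+$ with reference height in $[t_j,3\ell_j]$ contain a set $\K_Q$ that is $t_j(3R)^a$-dense in $Q^+$ and connected under the reference heights.
\item[(A2)] The vertices in $Q^+$ with reference height in $[4h_j,\ell_j]$ are $\frac12\sqrt{\ell_jh_j}$-dense in $Q^+$.
\item[(A3)] If $j=0$, every path in $Q^+\times[1,\ell_0]$ of span at least $\ell_0$ is connected within this region to a vertex of $\Nb(\K_Q)$.
\end{description}
The $O(1)$ boxes with $\ell_j>N/12$ are declared inactive.
\end{definition}

Each other box is inactive with probability at most $e^{-R^c}$, for some $c>0$ and all large $R$. For (A1), this is Proposition~\ref{prop:backbone} for $\Pi_{(1-\eps)\mu}[1,\infty)$, rescaled by $t_j$. For (A2), a cube of side $\Theta(\sqrt{\ell_jh_j})$ contains $\Theta(R^{d/4})$ suitable vertices on average, and $O(R^{d/4})$ such cubes cover $Q^+$. For (A3), use Lemma~\ref{lem:absorb}.

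The state of $Q$ depends only on the vertices in $Q^+$ with reference height in $[t_j,3\ell_j]$, or in $(0,3\ell_0]$ if $j=0$. So levels more than $\log_2(3R)$ apart are independent, and any $m$ boxes include $\Omega(m/\log R)$ independent ones. Thus Lemma~\ref{lem:peierls} applies once $R$ is large. We fix such an $R$. By~\eqref{eq:lower} and (F1), each $\K_Q$ is connected in T-GIRG and has bounded diameter.

\begin{claim}\label{cl:attach}
Let $Q$ be an active box of level $j$.
\begin{enumerate}
\item If a vertex $y$ of height $r\ge\ell_j/2$ is equal or adjacent to a vertex $y'$ in $Q^+$, then $\dist(y,\K_Q)\le2$.
\item If $Q'$ is an active neighbour of $Q$ in $H$, then $\dist(\K_Q,\K_{Q'})\le2$.
\end{enumerate}
\end{claim}
\begin{proof}
Since $\sqrt{h_jt_j}\ge t_j(3R)^a$, every point in $Q^+$ of height at least $h_j$ is adjacent to $\K_Q$. This settles the first item if $y'$ is that high. Otherwise take a vertex $z$ from (A2) near $y'$. Then
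\[
|y-z|\le\sqrt{rh_j}+\tfrac12\sqrt{\ell_jh_j}\le\sqrt{r\cdot4h_j},
\]
so $z$ is adjacent to both $y$ and $\K_Q$. For the second item let $Q$ be at least as large as $Q'$. A vertex from (A2) near the centre of $Q'$ is adjacent to both backbones.
\end{proof}

\subsection*{Bounding the length of a shortest path.}

\begin{proposition}\label{prop:log}
If $d\ge2$, $\tau=3$ and $\lambda\kappa_->\Lambda$, then whp the diameter is $O(\log n)$.
\end{proposition}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:peierls} and let $P$ be a shortest path. By (F1) we may assume that $P$ is not contained in $Q^+\times[1,\ell_0]$ for any box $Q$ of level $0$.

The \emph{level} of a vertex of height $r$ is the least $j$ with $r\le\ell_j$, or $J$ if there is none. Let $Q_j(y)$ be the box of level $j$ containing the position of $y$. We say that $y\in P$ \emph{marks} a box $Q$ of level $j$ if $y$ has level at least $j$, and $y$ is equal or next on $P$ to a vertex $y'$ of level at most $j$ with $Q_j(y')=Q$.

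\emph{Every box is marked by $O(1)$ vertices.} It suffices to cover the markers by $O(1)$ cliques. The vertices of level $J$ form a clique, so let $j<J$. A marker of height $r$ lies within distance $\sqrt{r\ell_j}$ of $Q$. Two markers of heights $r_1,r_2\ge9\ell_j$ are adjacent, because
\begin{equation}\label{eq:valley}
\sqrt{r_1\ell_j}+\ell_j+\sqrt{r_2\ell_j}\le\sqrt{r_1r_2}.
\end{equation}
The other markers lie within distance $3\ell_j$ of $Q$ and have height $\Omega(\ell_j)$, so (F1) applies.

\emph{If $y$ marks an active box $Q$, then $\dist(y,\K_Q)=O(1)$.} For $j\ge1$ this is Claim~\ref{cl:attach}. For $j=0$, follow $P$ from $y'$ to the first vertex $u$ outside $Q^+\times[1,\ell_0]$. The stretch before $u$ has bounded length by (F1). If $u$ is higher than $\ell_0$, apply Claim~\ref{cl:attach} to $u$. Otherwise the stretch has span at least $\ell_0$, and we apply (A3) and (F1).

Now define $H^*$. Its vertices are the active boxes $Q$, each represented by a vertex of $\K_Q$, and the pairs $(Q,y)$ where $y$ marks the inactive box $Q$, represented by $y$. Two of them are adjacent if their boxes are equal or adjacent and their representatives are at graph distance at most $C$. For a large constant $C$, the hypotheses of Lemma~\ref{lem:reroute} hold.

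Let $yy'$ be an edge of $P$ whose ends have levels $j\ge j'$. Then $|y-y'|\le\ell_j$, so consecutive boxes in the sequence
\[
Q_j(y),\ Q_j(y'),\ Q_{j-1}(y'),\ \dots,\ Q_{j'}(y')
\]
are equal or adjacent. All of them are marked by $y$, and the last is also marked by $y'$. So $P$ yields a walk in $H^*$ whose ends have representatives at bounded distance from the ends of $P$. Let $\gamma$ be the path in the parent tree between the two end boxes. It has at most $2J+1=O(\log n)$ boxes. By Lemmas~\ref{lem:reroute} and~\ref{lem:peierls}, the ends of $P$ are at distance $O(\log n)$.
\end{proof}

\section{Upper bound: $\tau\ge3$ and $\lambda>\lambda_c$.}\label{sec:upper}

A single level of boxes gives a bound that holds in the whole supercritical phase.

\begin{proposition}\label{prop:upper}
If $d\ge2$, $\tau\ge3$ and $\lambda>\lambda_c$, then whp the diameter is $O(N)$.
\end{proposition}
\begin{proof}
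Choose $\eps$ with $(1-\eps)\lambda>\lambda_c$ and put $a=1/(4s)$. Tile the torus by boxes of side $\ell\in[R,2R)$ for a large constant $R$. Let $H$ be their grid graph without the wrap-around edges, and let $Q^+$ be the ball of radius $3\ell$ concentric with $Q$. Call $Q$ active if
\begin{itemize}
\item $\omega_1$ has a backbone $\K_Q$ in $Q^+\times[1,3\ell]$ that is $(3\ell)^a$-dense in $Q^+$, and
\item $\omega_1$ has a vertex in $Q\times[(3\ell)^{2a},\ell]$.
\end{itemize}
That vertex is adjacent to $\K_Q$ and to the backbones of all active neighbours. By Proposition~\ref{prop:backbone}, a box is active with probability tending to $1$ as $R\to\infty$, and the range of dependence in $H$ is bounded. So for large $R$, the edges between active boxes dominate bond percolation with parameter $1-\eta_1$~\cite{LSS}.

By (F3), whp some connected set of active boxes is $O(\log^2n)$-dense. Let $\K$ be the union of their backbones. Apply Lemmas~\ref{lem:reroute} and~\ref{lem:peierls} with $H^*$ the graph of active boxes. They show that any two vertices of $\K$ are at distance $O(N)$.

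Put $\ell'=(\log n)^{20(s+1)}$. Choose $O(n)$ balls of radius $3\ell'$ such that every position is within $\ell'/2$ of a centre. Whp the conclusion of Lemma~\ref{lem:absorb} holds for all of them. Let $y$ be a vertex and $D$ such a ball with centre near $y$. If the component of $y$ lies in $D\times[1,\ell']$, its diameter is $O(\ell'^d)$ by (F1). Otherwise some path from $y$ leaves this region. It does so at a vertex higher than $\ell'$, which is adjacent to $\K$, or after a stretch of span at least $\ell'$. In both cases $\dist(y,\K)=O(\ell'^d)=o(N)$.
\end{proof}

\section{Upper bound: $\tau\ge3$ and small $\lambda$.}\label{sec:small}

At $\tau=3$ a plain count of paths loses a logarithmic factor per step, since all heights contribute equally. Induced paths, however, cannot oscillate much in height.

\begin{proposition}\label{prop:small}
If $d\ge1$, $\tau\ge3$ and $\lambda$ is small enough, then whp every induced path has $O(\log n)$ vertices.
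\end{proposition}
\begin{proof}
Consider an induced path with heights $r_1,\dots,r_k$, and put $j_i=\lfloor\log_2r_i\rfloor$. Whp all heights are at most $n^2$, so $j_i\le J:=2\log_2n$.

A \emph{$j$-valley} is a non-empty stretch of vertices lower than $2^j$ between two vertices of height at least $2^j$. The heights in a $j$-valley sum to more than $2^j/9$. Otherwise~\eqref{eq:valley}, with $2^j/9$ in place of $\ell_j$, would make the two outer vertices adjacent. Hence the total number of valleys is at most
\[
9\sum_i\ \sum_{j:\,2^j>r_i}r_i2^{-j}\le18k.
\]
The path crosses the height $2^j$ twice per $j$-valley and at most twice more. So $\sum_i|j_{i+1}-j_i|\le36k+2J$, which leaves at most $(J+1)2^{38k+2J}$ sequences $(j_i)$. For a given sequence, the expected number of paths is at most
\[
n\prod_{i\le k}C\lambda2^{-dj_i}\prod_{i<k}4^d2^{d(j_i+j_{i+1})/2}\le n(4^dC\lambda)^k.
\]
Thus the expected number of induced paths with $k$ vertices and heights at most $n^2$ is $n^{O(1)}(C'\lambda)^k$. For $C'\lambda<1$ this is $o(1)$ at some $k=O(\log n)$.
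\end{proof}

With bounded heights and the first vertex in a unit cube, the same count gives $O((C'\lambda)^k)$. So for small $\lambda$ no restriction to bounded heights percolates. By Lemmas~\ref{lem:spread} and~\ref{lem:dominate} we get $\lambda_c>0$ for $d\ge2$, and in particular $\Lambda>0$.

\section{Lower bound: $\tau>3$.}\label{sec:linear}

Here high vertices are too sparse to carry a path far. We show this by the first-moment bound known from greedy lattice animals~\cite{CGGK}.

\begin{proposition}\label{prop:linear}
If $d\ge2$, $\tau>3$ and $\lambda>\lambda_c$, then whp the diameter is $\Omega(N)$.
\end{proposition}
\begin{proof}
Whp all heights are at most $n^{1/s}\log n$, where $s>d$. Consider sequences of $m\ge2$ distinct vertices of height at least $2^j$ whose consecutive distances sum to at most $\ell$. The possible displacements have volume at most $(C\ell/m)^{d(m-1)}$. So the expected number of such sequences is at most $\lambda n\,(C'\ell2^{-js/d}/m)^{d(m-1)}$. This is at most $\lambda n2^{-m}$ if $\ell=cm2^{js/d}$ for a small constant $c$. By a union bound, whp for all $j$ every path of geometric length $\ell$ has at most $3\log_2n+\ell2^{-js/d}/c$ vertices of height at least $2^j$.

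For a path with $k$ vertices, $\ell$ is at most the sum of its heights. So for a large constant $j_0$,
\[
\ell\le2^{j_0}k+O(n^{1/s}\log^2n)+\frac{2\ell}{c}\sum_{j\ge j_0}2^{j(1-s/d)}\le2^{j_0}k+o(N)+\frac\ell2.
\]
Proposition~\ref{prop:backbone} with $R=N/4$ gives two connected vertices at geometric distance at least $N/4$. Every path between them has $k=\Omega(N)$.
\end{proof}

\section{Lower bound: $\tau=3$ and $\lambda\kappa_+<\Lambda$.}\label{sec:poly}

In this regime the high vertices are subcritical on their own, so a path that travels far needs help from low vertices. We show that it needs polynomially many of them. The main input is that below $\Lambda$, even vertices of arbitrarily small height do not create long paths. Throughout, $d\ge2$.

\begin{theorem}\label{thm:sharp}
Let $\lambda<\Lambda$ and $p>0$. The probability that $\Pi_\lambda(0,1]$ contains a path of span at least $R$ that meets $B(R)$ is $O(R^{-p})$.
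\end{theorem}

Write $o=(0,1)$. A component of $\Pi_\lambda(0,1]$ is \emph{heavy} if, for some $a>0$, it has infinitely many vertices higher than $a$. We prove Theorem~\ref{thm:sharp} by excluding heavy components, bounding the expected number of high vertices in a component, and then bounding its span.

\subsection*{Excluding heavy components.}
A heavy component might travel only through extremely low vertices, to which a seed is unlikely to attach directly. We show that the attachment can be made by climbing through all the intermediate heights.

\begin{lemma}\label{lem:heavy}
If $\Pi_\lambda(0,1]$ has a heavy component with positive probability, then $\lambda\ge\Lambda$.
\end{lemma}
\begin{proof}
Fix a value of $a$ for which such components exist. In this proof, call a vertex \emph{tall} if its height is in $(a,1]$, and a component heavy if it has infinitely many tall vertices.

\emph{Step 1: there is exactly one heavy component.} Their number is almost surely constant. It is not a finite number larger than $1$, since inserting finitely many vertices can merge them. Suppose it is infinite. Colour each tall vertex red with probability $1/2$. Call a cube a \emph{trifurcation} if its red vertices form a connected set whose deletion leaves three heavy components adjacent to it. We call these its \emph{branches}. With positive probability, a large cube has no red vertex and contains tall vertices of three heavy components. Inserting red vertices shows that it is a trifurcation with some probability $q>0$.

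Given $k$, choose $K$ such that with probability at least $q/2$ the cube is a trifurcation with three branches that each have $k$ tall vertices within distance $K$. Tile a much larger cube by such cubes, and suppose that $t$ tiles have this property. By the counting argument of~\cite{BuKe}, at least $t$ of their $3t$ branches contain none of the $t$ red sets, and these branches are pairwise disjoint. So the expected number of tall vertices per tile is at least $kq/2$ for every $k$, which is absurd.

\emph{Step 2: climbing.} Let $\theta>0$ be the probability that $o$ is adjacent to the heavy component. By FKG, for all $x$ and all $A\ge1$, the vertices of $\Pi_\lambda(0,1]$ connect $o$ to $(x,A)$ with probability at least $\theta^2$. Fix $\eps\in(0,1)$ and put
\[
c_1=1-e^{-\eps/2},\qquad c_2=c_1\theta^2/4,\qquad A=\lceil2c_2^{-2}\rceil.
\]
Choose $K\ge3$ such that, for all $x\in B(A)$ outside a set of volume $A^d/2$, the connection exists inside $B(K)\times[1/K,1]$ with probability at least $\theta^2/2$.

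Let $M\ge1$. For each $h=MA^{-i}$ with $i\ge0$, tile space by cubes of side $h$, so that the tilings are nested. Give each cube $Q$ a point $u_Q$ of height $h$ and uniform position in $Q$, and declare it \emph{present} with probability $c_1$, all independently. The present points can be obtained by lowering vertices of an independent $\Pi_\eps$ that lie in $Q\times[h,2h)$.

Let $v$ be a point of height $h=MA^{-i}$ with $i\ge k$. Let $Q_1,\dots,Q_k$ be the cubes of sides $Ah,\dots,A^kh$ that contain it. Let $F(v)$ be the event that $u_{Q_1},\dots,u_{Q_k}$ are present and that consecutive points of $v,u_{Q_1},\dots,u_{Q_k}$ are joined by rescaled copies of the connection above. Given the positions, these are increasing events. Applying FKG and then averaging over the positions gives $\Pb[F(v)]\ge c_2^k$.

\emph{Step 3: every path attaches.} Put $K'=K+3$, $b=A^k$, $p_*=c_2^{2k}/6^{d+1}$ and $m=\lfloor b/(6K')\rfloor$. Since $bc_2^{2k}\ge2^k$, we can fix $k$ such that $mp_*\ge1$. We claim the following for every $h=Mb^{-i}$.
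\begin{quote}
Let $\gamma$ be a fixed finite path of points of height at most $h$, from position $x$ to a position at distance at least $h$. Then there is a cube $Q$ of side $h$ meeting $B(x,2h)$ such that, with probability at least $p_*$, the point $u_Q$ is present and is connected to $\gamma$ by vertices of $\Pi_\lambda$ and present points in $B(x,K'h)\times[\delta/(bK),h]$. Here $\delta$ is a lower bound on the heights in $\gamma$.
\end{quote}
We use induction on $\lfloor\log_b(h/\delta)\rfloor$. Stop $\gamma$ when it first reaches distance $h$, and put $h'=h/b$. If $\gamma$ has a point higher than $h'$, lower it to a point $v$ of height $h'$ and use $F(v)$.

Otherwise, for $1\le l\le m$, let $y_l$ be the first point of $\gamma$ at distance at least $3lK'h'$ from $x$. The induction hypothesis at scale $h'$, applied to the part of $\gamma$ starting at $y_l$, gives a cube $Q^l$ and an event $E_l$ of probability at least $p_*$. These events concern disjoint regions, so they are independent. Keep a subfamily with $1\le\sum_l\Pb[E_l]\le2$, and let $F_l=F(u_{Q^l})$.

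Given all positions, $E_l$ and $F_l$ are positively correlated. The event $E_l$ involves only cubes of side at most $h'$, while the bound on $F_l$ comes from averaging over the positions in larger cubes. Hence $\Pb[E_l\cap F_l]\ge c_2^k\Pb[E_l]$. The number $Y$ of indices for which $E_l\cap F_l$ occurs therefore satisfies
\[
\E Y\ge c_2^k,\qquad \E Y^2\le\E\Big(\sum_l1_{E_l}\Big)^2\le6.
\]
So $\Pb[Y>0]\ge c_2^{2k}/6$. Each $F_l$ ends in one of the at most $6^d$ cubes of side $h$ that meet $B(x,2h)$, and one of these cubes satisfies the claim.

\emph{Step 4: spreading.} Given $\eta>0$, choose $M$ such that $(0,M)$ is adjacent to the heavy component with probability at least $1-\eta$. A crossing with heights at most $1$ contains $\Omega(L/M)$ well separated subpaths to which Step 3 applies with $h=M$. So we can fix $L\ge10M$ such that, for every $\delta$, any fixed crossing with heights in $[\delta,1]$ is connected to $T$ with probability at least $1-\eta$ by the vertices of $\Pi_{\lambda+\eps}$ in
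\[
\Omega_\delta=B(3L)\times[\delta/(bK),2M].
\]
The heavy component is unbounded. So for small $\delta$, with probability at least $1-2\eta$, the component $C$ of $(0,M)$ in $\Pi_{\lambda+\eps}\cap\Omega_\delta$ contains such a crossing. Reveal $C$ and apply (F2) and Lemma~\ref{lem:glue}. This shows that the height measure of $\Pi_{(1+\eps)(\lambda+\eps)}[\delta/(bK),2M]$ is $(2\eta+\eta^\eps)$-spreading. For small $\eta$, Lemma~\ref{lem:dominate} and scale invariance give $(1+\eps)^2(\lambda+\eps)\ge\Lambda$. Now let $\eps\to0$.
\end{proof}

\subsection*{Bounding the size of a component.}
From now on, \emph{tall} means that the height is in $(1/32,1]$.

\begin{lemma}\label{lem:chi}
For $\lambda<\Lambda$, the expected number $\chi$ of tall vertices in the component of $o$ in $\Pi_\lambda(0,1]$ is finite.
\end{lemma}
\begin{proof}
Fix $\lambda<\lambda_1<\lambda_2<\Lambda$, and let $\mm$ be the intensity measure of $\Pi_1$. By Lemma~\ref{lem:heavy} and the Mecke equation, for almost every $r<1$ the component of $(0,r)$ in $\Pi_{\lambda_2}(0,r]$ is almost surely not heavy. By scaling, the same is true for $o$ in $\Pi_{\lambda_2}(0,1]$. So the tall points adjacent to the component of $o$ in $\Pi_{\lambda_1}(0,1]$ have finite $\mm$-measure $V$. Otherwise the additional vertices of $\Pi_{\lambda_2}$ would make that component heavy. Choose $g>0$ with
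\[
1-\E e^{-gV}\le\min\{1/2,\ (\lambda_1-\lambda)/(8\lambda_1)\}.
\]

Fix $\delta>0$ and consider only heights in $[\delta,1]$. Add an independent process of \emph{green} tall points with intensity $g\mm$. For $t\le\lambda_1$, let $\mathcal S$ be the set of points adjacent neither to a green point nor to a vertex of $\Pi_t$ connected to one. Then
\[
f(t):=\Pb[o\notin\mathcal S]=1-\E e^{-gV_t},
\]
where $V_t\le V$ is the analogue of $V$ for $\Pi_t[\delta,1]$. For a fixed set $S\ni o$, let $C_S$ be the component of $o$ in $\Pi_t\cap S$, and put
\[
\varphi(S)=t\,\E\,\mm(\Nb(C_S)\setminus S),\qquad\psi(S)=t\,\E\,\mm(\text{tall points of }\Nb(C_S)).
\]
By (F2), given $\mathcal S$ the vertices in $\mathcal S$ are Poisson. A new vertex in $\Nb(C_{\mathcal S})\setminus\mathcal S$ connects $o$ to a green point. By Fatou's lemma, $tf'(t)\ge\E[\varphi(\mathcal S);o\in\mathcal S]$ wherever the increasing function $f$ is differentiable. So some $t\in[\lambda,\lambda_1]$ has $\E[\varphi(\mathcal S);o\in\mathcal S]\le1/8$. Also
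\[
\E[\psi(\mathcal S);o\in\mathcal S]=t\,\E[V_te^{-gV_t}]\le\lambda_1/g.
\]
Since $\Pb[o\in\mathcal S]\ge1/2$, there is a set $S\ni o$ with $\varphi(S)+g\psi(S)/(8\lambda_1)\le1/2$.

Let $\chi_k$ be the expected number of tall vertices within $k$ steps of $o$ in $\Pi_t[\delta,1]$. Cut a shortest path at its first inner vertex outside $S$, if there is one. That vertex has height at most $1$. So the Mecke equation and BK give $\chi_k\le\psi(S)+\varphi(S)\chi_{k-1}$. Hence $\chi_k\le8\lambda_1/g$. Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The idea is that the vertices that are not tall form a copy of the whole process, shrunk by a factor $32$. Work in $\Pi_\lambda[\delta,1]$. Let $D$ be the largest distance from the origin of a vertex in the component of $o$. Let $Z_\delta\le2D$ be the largest span of a component adjacent to $o$, with $Z_\delta=0$ for $\delta>1$. Let $Z'$ be the corresponding quantity for $\Pi_\lambda[\delta,1/32]$. We claim that
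\begin{equation}\label{eq:dilate}
\Pb[32Z'>t]\le8^d\,\Pb[Z_{32\delta}>t].
\end{equation}
By scaling, $32Z'$ is distributed as $Z_{32\delta}$ with $o$ replaced by $(0,32)$. The positions $x$ for which $(x,r)$ is adjacent to a component of span more than $t$ form a stationary union of balls $B(x_y,\sqrt{rr_y})$. In a large cube, greedily select disjoint balls for $r=1$, largest first. Their $8$-fold enlargements cover all the balls for $r=32$, because $2+\sqrt{32}<8$. Comparing volume fractions gives~\eqref{eq:dilate}.

Let $p$ be so large that $2(1+\chi)8^d4^{-p}\le1/2$. By Lemma~\ref{lem:chi}, we can choose $R_0$, independently of $\delta$, such that the expected number $g$ of tall vertices in the component of $o$ outside $B(R_0)$ is at most $2^{-p-1}$.

Take a path from $v_0=o$ to a vertex $z$. Let $v_{i+1}$ be the first tall vertex after $v_i$ at distance more than $R_0$ from $v_i$, as long as there is one. These vertices cut the path into pieces. Let $u_i$ be the last tall point of piece $i$ other than $v_{i+1}$. It is within distance $R_0$ of $v_i$. It is followed by a possibly empty stretch of vertices that are not tall, of span $Z_i$, say. Hence
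\[
|z|\le\sum_i(R_0+2+Z_i)\le\max_i2^{i+1}(R_0+2+Z_i).
\]
The connections from $v_0$ to $v_1$, \dots, from $v_{i-1}$ to $v_i$, from $v_i$ to $u_i$, and the stretch after $u_i$ have disjoint witnesses. By the Mecke equation and BK,
\[
\Pb[D>t]\le\sum_{i\ge0}g^i(1+\chi)\,\Pb[2^{i+1}(R_0+2+Z')>t].
\]
Together with~\eqref{eq:dilate}, this gives
\[
\E Z_\delta^p\le2^p\,\E D^p\le2(1+\chi)8^p\big((R_0+2)^p+8^d32^{-p}\,\E Z_{32\delta}^p\big)\le C+\tfrac12\E Z_{32\delta}^p.
\]
By induction, $\E Z_\delta^p$ and $\E D^p$ are bounded uniformly in $\delta$. So $D$ has all moments in $\Pi_\lambda(0,1]$.

Finally, a path as in the theorem has a subpath in $B(2R)$ of span at least $R/2$. Its highest vertex $(x,r)$ is connected to distance $R/4$ through lower vertices. By the Mecke equation and scaling, this has probability at most
$O(R^d)\int_0^1r^{-d-1}\,\Pb[rD\ge R/4]\,dr=O(R^{d-p})$
for every $p>d$.
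\end{proof}

\subsection*{Repairing short paths.}
Now let $\lambda\kappa_+<\mu<\mu'<\Lambda$. Raise every height to the maximum of $t_0$ and its reference height. By~\eqref{eq:raise} this can only shorten distances. The vertices then consist of $\Pi_\mu(t_0,\infty)$ and an independent set of \emph{defects} of height $t_0$. Let $\xi$ be an independent copy of $\Pi_{\mu'-\mu}(t_0,\infty)$, and put $\Pi^+=\Pi_\mu(t_0,\infty)\cup\xi$. We show that $\xi$ can bypass all defects on a path with few vertices. This produces a path that contradicts Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:repair}
There are constants $A$ and $c>0$ such that the following holds for large $J$, with $h_j=t_0(18A^2)^j$ and $\ell=Ah_J$. With probability at least $1/2$, no path with at most $2^{cJ}$ vertices and heights at most $h_J$ leads from $B(\ell)$ to the outside of $B(2\ell)$.
\end{lemma}
\begin{proof}
Suppose that such a path $\gamma$ exists. Choose it independently of $\xi$, and stop it when it leaves $B(2\ell)$. A \emph{$j$-segment} is a maximal subpath with heights at most $h_j$. Any two segments are nested, or disjoint and not consecutive on $\gamma$.

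For $j<J$, a $j$-segment is \emph{short} if its span is at most $Ah_j$. It is \emph{bypassed} if it is short and $\xi$ has a vertex $z$ within distance $Ah_j$ of it with height in $(9A^2h_j,h_{j+1}]$. In that case $z$ is adjacent to the vertices just before and after the segment. Indeed, such a vertex has height $r>h_j$, and its distance from $z$ is at most $2Ah_j+\sqrt{rh_j}\le3A\sqrt{rh_j}$. Replace each maximal bypassed segment by such a vertex $z$. This gives a walk $\gamma'$ with heights at most $h_J$. Let $\mathcal D$ be the set of defects on $\gamma'$. We show that $\mathcal D$ is empty, except on an event of probability $o(1)$ as $J\to\infty$.

For a given defect, each short segment containing it is bypassed by a vertex near that defect with probability at least some $p_0(A)>0$, independently for different $j$. So, except with probability $2^{cJ}(1-p_0)^{J/3}$, every $x\in\mathcal D$ lies in a short $j$-segment for fewer than $J/3$ values of $j$. This probability is $o(1)$ if $c$ is small in terms of $A$.

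Put $a_j=Ah_j$. For $1\le j<J$, the \emph{$j$-th annulus} of $x$ is $\{y:a_j/9\le|y-x|\le a_j/3\}$. Call it \emph{open} if it contains a path of $\Pi^+$ with heights at most $h_j$ and span at least $a_j/9$. The annuli of $x$ are disjoint, and by Theorem~\ref{thm:sharp} each is open with probability at most $CA^{-9d}$. The defects are independent of $\Pi^+$. So the expected number of defects in $B(3\ell)$ with at least $J/3$ open annuli is
\[
O(\ell^d)\,2^J(CA^{-9d})^{J/3},
\]
which is $o(1)$ if $A$ is large. Assume that there is no such defect.

Let $x\in\mathcal D$, and suppose that its $j$-segment is not short, where $1\le j<J$. The corresponding part of $\gamma'$ has heights at most $h_j$. It leads from $x$ to distance at least $a_j/2-2a_{j-1}>a_j/3$. So the $j$-th annulus of $x$ is open or contains a point of $\mathcal D$. It follows that every $x\in\mathcal D$ has points of $\mathcal D$ in at least $J/3-1$ of its annuli.

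This forces $\mathcal D$ to be large or empty. Start from any $x_{J-1}\in\mathcal D$ and define $x_{J-2},\dots,x_0$ as follows. Suppose that some $y\in\mathcal D$ has $a_j/10\le|y-x_j|\le a_j/2$. Then let $x_{j-1}$ be whichever of $x_j$ and $y$ has fewer points of $\mathcal D$ within distance $a_{j-1}$, so that
\[
|\mathcal D\cap B(x_{j-1},a_{j-1})|\le\tfrac12|\mathcal D\cap B(x_j,a_j)|.
\]
If there is no such $y$, let $x_{j-1}=x_j$. In that case $|x_0-x_j|\le a_{j-1}$, so the $j$-th annulus of $x_0$ misses $\mathcal D$. Hence the first case occurs at least $J/3-1$ times, and $|\mathcal D|\ge2^{J/3-1}$. For $c<1/3$ this exceeds the number of vertices of $\gamma$.

So $\mathcal D$ is empty. Then $\gamma'$ is a walk in $\Pi^+$ that meets $B(2\ell)$, has span at least $\ell/2$, and has heights at most $\ell/A$. By Theorem~\ref{thm:sharp}, such a walk exists with probability at most $1/4$ if $A$ is large.
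\end{proof}

\begin{proposition}\label{prop:poly}
If $d\ge2$, $\tau=3$, $\lambda\kappa_+<\Lambda$ and $\lambda>\lambda_c$, then whp the diameter is $n^{\Omega(1)}$.
\end{proposition}
\begin{proof}
Choose $J$ such that $\ell=\Theta(\sqrt N)$. Fix $n^{\Omega(1)}$ positions $x$ in $B(N/8)$ at mutual distance at least $\ell\log^2n$. With the raised heights, call $x$ \emph{blocked} if the event of Lemma~\ref{lem:repair} holds around $x$, and no vertex higher than $h_J$ is adjacent to a point of $B(x,3\ell)\times(0,h_J]$.

First reveal the vertices higher than $\ell\log n$. By (F4) and Markov's inequality, whp they spoil at most half of the positions. By Lemma~\ref{lem:repair} and (F4), each remaining position is blocked with probability bounded away from $0$, and these events are independent. So whp some $x$ is blocked. Every path from $B(x,\ell)$ to the outside of $B(x,2\ell)$ then has more than $2^{cJ}=n^{\Omega(1)}$ vertices. By Proposition~\ref{prop:backbone} with $R=N/4$, whp the original graph has a component that meets both regions.
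\end{proof}

\section{Conclusion}

For $d\ge2$ and Pareto weights, Theorem~\ref{thm:main} and~\cite{BLLR} give the order of the diameter of T-GIRG at every supercritical density. It is $\Theta(\log n)$ for $2<\tau\le3$ and $\Theta(n^{1/d})$ for $\tau>3$. For weights with tail $\sim\kappa x^{-2}$, the boundary between logarithmic and polynomial diameter in the supercritical phase is exactly $\lambda\kappa=\Lambda$.

We expect the diameter to be $\Theta(\log n)$ for every $\lambda<\lambda_c$, but we have proved this only for small $\lambda$. At $\tau=3$, Theorem~\ref{thm:sharp} controls how far a subcritical path can travel, but not how many vertices it needs. We also do not determine the diameter at $\lambda=\lambda_c$ or at $\lambda\kappa=\Lambda$, or the exponent in item 2 of Theorem~\ref{thm:main}.

\end{document}
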